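# Ranked enumeration of maximal solutions from optimization, and a tight barrier for minimal separators

Claude

*Autonomous unpublished manuscript*

## Abstract

In 2020 Korhonen left open whether the minimal s–t separators of size at most k can be listed with polynomial delay. He singled out the minimal vertex covers of size at most k in a bipartite graph as an important open special case. We answer both questions.

The special case has a randomized polynomial-delay algorithm. More generally, consider any hereditary graph class in which a maximum-weight independent set can be found in polynomial time. We list the maximal independent sets of its graphs in order of weight, with polynomial delay and exponentially small probability of omitting any. The same method applies to weighted matroid intersection.

The general problem has no polynomial-delay algorithm unless the Strong Exponential Time Hypothesis (SETH) fails. Under SETH, listing N separators requires time N^{2−o(1)}, which matches Korhonen's algorithm.

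## 1. Introduction

The *delay* of a listing algorithm is the maximum time before the first output, between two outputs, or after the last output. We write n for the number of vertices or elements and N for the number of solutions.

### 1.1 Previous results

Maximal independent sets of a graph can be listed with polynomial delay [1], even in lexicographic order [2]. Lawler, Lenstra and Rinnooy Kan [3] extended unordered listing to independence systems with a local repair property; see also [4]. Separately, the Lawler–Murty method [5] lists all feasible solutions in order of weight, given an optimization algorithm.

These results do not combine directly. Applied to *maximal* solutions, the Lawler–Murty method requires solving subproblems that are NP-hard, already in bipartite graphs [6, 8]. Korhonen [6] left two questions open.

> **Question A.** Can the minimal s–t vertex separators of size at most k be listed with polynomial delay?
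>
> **Question B.** Can the minimal vertex covers of size at most k of a bipartite graph be listed with polynomial delay?

Question B is a special case of Question A: join s to one side of the graph and t to the other. To my knowledge, the best previous results are the following.

- Korhonen [6] solves both problems in total time N·min(4^k, N)·poly(n). Kenig [7] obtains a delay of O(nk4^k) minimum-separator computations. No lower bound superlinear in N was known.
- Small minimal vertex covers can be listed efficiently if one may also output covers that exceed the size bound by a constant factor [10].
- Kobayashi, Kurita and Wasa obtain polynomial delay for maximal matchings ranked by cardinality [8]. They also obtain polynomial delay and space for maximal common independent sets of two matroids, and for tractable matroid matching, above a cardinality threshold [9]. These results are unweighted.

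The preprint [11] announced polynomial delay for minimal separators in order of size. As I recall, it was withdrawn, and the later paper [7] obtains polynomial delay only after dropping minimality. By Theorem 4 below, the announced bound would refute SETH.

### 1.2 New results

An *independence system* on E = {1,…,n} is a nonempty family of subsets of E, called independent, that is closed under taking subsets. A *solution* is an inclusion-maximal independent set. Elements have nonnegative integer weights w, written in binary. We write Y+v for Y ∪ {v}.

We assume two deterministic subroutines.

- **(O) Optimization.** Given B ⊆ E, return val(B), the maximum weight of an independent set containing B. If there is none, return −∞.
- **(R) Repair.** Given a solution Y and v ∉ Y, return a list ℛ(Y,v) of at most p independent sets. Every independent set I with v ∈ I ⊆ Y+v must be contained in a member of the list.

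Condition (R) is essentially the condition used in [3] for unordered listing.

**Theorem 1.** Given (O) and (R), there is a randomized algorithm with the following properties.

1. It always outputs distinct solutions in non-increasing order of weight.
2. With probability at least 1 − 2^{−n}, it outputs all solutions.
3. Its delay always consists of O(pn⁴) calls to (O), at most n calls to (R), and time polynomial in n, p and the bit length of the weights.

**Theorem 2.** Let 𝒢 be a graph class closed under induced subgraphs, on which a maximum-weight independent set can be found in polynomial time. Then the maximal independent sets of a graph in 𝒢 can be listed in non-increasing order of weight with polynomial delay, in the sense of Theorem 1. The same implication holds with unit weights throughout.

In particular, Question B has a positive answer for randomized algorithms.

The first output of a ranked listing is an optimum. So, up to randomization, the hypothesis of Theorem 2 is also necessary.

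**Theorem 3.** Ranked listing with polynomial delay, in the sense of Theorem 1 and with arbitrary nonnegative weights, is possible for:

- maximal matchings of a graph;
- maximal common independent sets of two matroids given by independence oracles;
- maximal solutions of linear matroid parity over a fixed finite field.

SETH [12] states that there is no δ > 0 such that, for every r, the problem r-SAT on ν variables can be solved in time O(2^{(1−δ)ν}).

**Theorem 4.** Assume SETH, and let ε > 0. No algorithm lists the minimal s–t separators of size at most k of an undirected, unweighted graph in total time (N+1)^{2−ε}·poly(n). Under randomized SETH, the same holds for bounded-error randomized algorithms.

Thus, under SETH, Question A has a negative answer and Korhonen's exponent 2 is optimal. Complements of separators form an independence system in which (O) is a minimum-cut computation. Hence Theorem 4 also shows that (R) cannot be dropped from Theorem 1.

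The algorithm of Theorem 1 has two limitations. It is Monte Carlo, and its memory grows with the number of outputs. Section 2.4 removes the randomness using either polynomial advice or a standard derandomization hypothesis.

### 1.3 The idea

We start from the key idea of Kobayashi, Kurita and Wasa [9]. They root the search at the optimal solutions and give every other solution a parent that is at least as good. A search from parents to children then never has to pass below the threshold. Augmenting paths give them a parent that differs from its child in a constant number of elements, so children can be found by brute force.

Such nearby parents do not exist in Question B. The graph K_{a,a+1} has just two maximal independent sets, and they are disjoint.

We keep the requirement that the parent is better, but choose the parent at random using the optimization oracle. After one repair step, the parent becomes *no heavier* than the child. This inequality lets us reverse the random choice without losing probability. One parent may have an exponentially small chance of generating a given child, but these chances sum to at least 1 over all better solutions.

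## 2. Proof of Theorem 1

### 2.1 Breaking ties

Define

$$u(e)=2^n w(e)+2^{n-e}\qquad(e\in E).$$

These weights are positive, and distinct sets have distinct u-weights. Moreover, u(I) > u(J) implies w(I) ≥ w(J). It therefore suffices to list the solutions in decreasing order of u.

For an independent set B, let opt(B) be the u-heaviest independent set containing B. It is a solution because u is positive. For a solution X we have opt(X) = X.

We can compute opt(B) with n+1 calls to (O). Start with C = B. For e = 1,…,n in turn, add e to C if val(C+e) = val(B). The result is the w-optimal superset of B with lexicographically largest characteristic vector, which is opt(B).

### 2.2 The reversal lemma

A *shuffle* of a set Z is a random ordering of Z, obtained by repeatedly drawing a remaining element with probability proportional to its u-weight. For a sequence σ = (x₁,…,x_j) of distinct elements of Z, the probability that the shuffle begins with σ is

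$$P_Z(\sigma)=\prod_{i=1}^{j}\frac{u(x_i)}{u(Z)-u(x_1)-\dots-u(x_{i-1})}.\tag{1}$$

When applying opt to a sequence, we use its set of elements. An ordering of an independent set Z *finds* X if opt(σ) = X for some nonempty prefix σ. Let q(Z,X) be the probability that a shuffle of Z finds X.

A *move* is a triple (Y,v,Z) in which Y is a solution, v ∉ Y and Z ∈ ℛ(Y,v). The move is *above* X if u(Y) > u(X).

**Lemma 5.** For every solution X ≠ opt(∅),

$$\sum_{(Y,v,Z)\text{ above }X} q(Z,X)\ \ge\ 1 .$$

*Proof.* Call a sequence σ of distinct elements of X *critical* if opt(σ) = X and no proper prefix of σ has this property. Since opt(∅) ≠ X = opt(X), every ordering of X has exactly one critical prefix, and that prefix is nonempty. Therefore

$$\sum_{\sigma\text{ critical}}P_X(\sigma)=1.\tag{2}$$

Fix a critical sequence σ = (x₁,…,x_j). Define its parent Y = opt(x₁,…,x_{j−1}), and put v = x_j.

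Criticality gives Y ≠ X. Since X also contains x₁,…,x_{j−1}, it follows that u(Y) > u(X). Also v ∉ Y, since otherwise Y would contain σ and be heavier than opt(σ) = X.

The set {x₁,…,x_j} is independent, contains v, and lies in Y+v. By (R), it is contained in some Z ∈ ℛ(Y,v). Choose one such Z, and assign σ to the move (Y,v,Z). This move is above X.

Since Z is independent and contains σ,

$$u(Z)\le u(\mathrm{opt}(\sigma))=u(X).$$

By (1), this gives P_Z(σ) ≥ P_X(σ).

No critical sequence is a proper prefix of another. So, for the sequences σ assigned to one move (Y,v,Z), the events "the shuffle of Z begins with σ" are disjoint. In each of these events the shuffle finds X. Hence

$$q(Z,X)\ \ge \sum_{\sigma\text{ assigned to }(Y,v,Z)}P_Z(\sigma)\ \ge \sum_{\sigma\text{ assigned to }(Y,v,Z)}P_X(\sigma).$$

Sum over the moves above X and apply (2). ∎

### 2.3 The algorithm

**Shuffling with a fixed number of bits.** Let g = ⌈log₂(2n·u(E))⌉. Suppose the remaining elements have total weight W. Allot u(e) of the residues modulo W to each remaining element e. Draw an element by reducing a uniform g-bit integer modulo W.

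Each residue has probability at least 1/W − 2^{−g} ≥ (1 − 1/(2n))/W. Since (1 − 1/(2n))^n ≥ 1/2, this *approximate shuffle* begins with σ with probability at least P_Z(σ)/2. It uses at most ng bits. The proof of Lemma 5 therefore applies to approximate shuffles, with lower bound 1/2 in place of 1.

**The random choices.** Encode each move by the 3n bits of the characteristic vectors of Y, {v} and Z. At the start, draw 4n independent, uniformly random affine maps

$$h:\mathbb F_2^{3n}\to\mathbb F_2^{ng}.$$

For each such map, the values at distinct moves are uniform and pairwise independent. No other randomness is used.

**The search.**

1. Set Q = {opt(∅)}.
2. While Q is nonempty, do the following.
   - Remove the u-heaviest member Y of Q and output it.
   - For every v ∉ Y, every Z ∈ ℛ(Y,v) and each of the 4n maps h, compute the approximate shuffle of Z from the bits h(Y,v,Z).
   - For every nonempty prefix σ of each of these shuffles, compute X = opt(σ). If u(X) < u(Y) and X ∉ Q, insert X into Q.

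**Order.** Every member of Q is a solution. After Y has been processed, every member of Q is lighter than Y. So the outputs strictly decrease in u-weight. In particular, they are distinct and the algorithm terminates.

**Delay.** One iteration computes at most n·p·4n shuffles, each with at most n nonempty prefixes. It therefore makes O(pn⁴) calls to (O). Store Q in a balanced search tree keyed by u. As |Q| ≤ 2^n, each operation on Q takes O(n) comparisons.

**Completeness.** Fix a solution X ≠ opt(∅). For one random map h, let T count the moves above X whose shuffle under h finds X. This definition ranges over all moves above X and does not depend on the run of the algorithm.

The variable T is a sum of pairwise independent indicators, and its mean μ is at least 1/2. Thus 𝔼[T²] ≤ μ + μ². By the Cauchy–Schwarz inequality,

$$\Pr[T>0]\ \ge\ \frac{\mu^2}{\mathbb E[T^2]}\ \ge\ \frac{\mu}{1+\mu}\ \ge\ \frac13 .\tag{3}$$

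Call h *good for X* if T > 0. The probability that none of the 4n maps is good for X is at most (2/3)^{4n} ≤ 4^{−n}. There are at most 2^n solutions. So with probability at least 1 − 2^{−n}, every solution other than opt(∅) has a good map.

Suppose this event occurs and some solution is not output. Let X be the heaviest such solution. Then X ≠ opt(∅), so some move (Y,v,Z) above X finds X under one of the maps. The solution Y is heavier than X, so it is output. After Y is processed, X is in Q. Every member of Q is eventually output, which is a contradiction. This proves Theorem 1. ∎

To list only the solutions of weight at least τ, stop on reaching the first lighter one. The delay bound is unchanged.

### 2.4 Removing the randomness

Suppose that (O) and (R) run in polynomial time on inputs of length L ≥ n. The whole run uses only polynomially many random bits, so two standard arguments apply.

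**Advice.** With 2(n+L+1) maps, the failure probability is at most 2^{−L−1}. By a union bound, as in Adleman's argument, one random string works for all inputs of length L. This gives a deterministic polynomial-delay algorithm with polynomial advice depending only on L.

**Pseudorandomness.** Suppose some language in DTIME(2^{O(ℓ)}) requires SAT-oracle circuits of size 2^{Ω(ℓ)} at all large input lengths ℓ. Then there are polynomial-time pseudorandom generators with logarithmic seed that fool SAT-oracle circuits of any given polynomial size [13].

The statement "h is good for X" is an NP predicate, with a move as witness. By (3), it holds for at least a third of all h. Hence, for each X, some output of the generator is a good map. Using all outputs of the generator gives a uniform deterministic polynomial-delay algorithm under this hypothesis.

## 3. Applications

**Proof of Theorem 2.** For an independent set B, the value val(B) is w(B) plus the maximum weight of an independent set of G − N[B]. That graph belongs to 𝒢, and its weights are unchanged. This gives (O), in both the weighted and the unit-weight case.

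For (R), take the single set (Y ∖ N(v)) + v. It is independent and contains every independent subset of Y+v that includes v. Theorem 1 now applies with p = 1.

In bipartite graphs, a maximum-weight independent set is found by a minimum-cut computation. Minimal vertex covers are the complements of maximal independent sets. So we can list them in non-decreasing order of size and stop when the size exceeds k. ∎

Theorem 2 also covers all perfect graphs [14]. For example, it ranks by weight the maximal cliques of a perfect graph and the maximal antichains of a poset.

**Proof of Theorem 3.** To implement (O), test whether B is feasible. Then delete the vertices covered by B in the matching case, or contract the elements of B in the matroid cases. Solve the remaining weighted matching, matroid intersection or linear matroid parity problem. All three are solvable in polynomial time [15, 16].

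For (R), list all feasible sets of the form (Y ∖ D) + v with D ⊆ Y and |D| ≤ 2. There are O(n²) of them. Let I be feasible with v ∈ I ⊆ Y+v. We check that a listed set contains I.

- *Matchings.* Let D consist of the edges of Y that meet v.
- *Matroid intersection.* In each matroid, extend I by elements of Y to an independent set of size at least |Y|. Each extension omits at most one element of Y. The intersection of the two extensions is feasible, contains I, and omits at most two elements of Y.
- *Matroid parity.* Here the elements are disjoint pairs, and a set of pairs is feasible if its union is independent in the matroid. Extend ⋃I by elements of ⋃Y to an independent set of size at least 2|Y|. It omits at most two elements of ⋃Y. Let D consist of the pairs containing them.

Theorem 1 applies in each case. ∎

## 4. Proof of Theorem 4

Given a formula on ν variables, we build a graph with a small-exponential number of vertices. Each of its small minimal separators either certifies satisfiability or belongs to a family of roughly 2^{ν/2} separators.

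The construction combines two mechanisms. Polynomial evaluations ensure that keeping two assignments of one block erases most of the other information. Polynomial-evaluation labels play a similar role in the recent lower bounds for hypergraph transversals by Kobayashi, Kurita and Wasa [17] and by Mary [18]. In addition, a chain of layers ensures that s can reach the gadgets for the second half of the variables only after the entire first half has been assigned.

For an s–t separator S, let C_s and C_t be the components of G − S containing s and t. We use the standard fact that S is minimal if and only if

$$S=N(C_s)=N(C_t).$$

### 4.1 Construction

Fix integers r ≥ 3 and d ≥ 4, and put m = d². The notation O* hides factors polynomial in ν, for fixed r and d.

Let φ be an r-CNF formula on ν variables with no empty or repeated clauses. After adding a constant number of unused variables, we may assume that ν = 2mdℓ for an integer ℓ with 2^ℓ ≥ m. Put b = dℓ. Split the variables into 2m blocks

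$$\mathbf x_1,\dots,\mathbf x_m,\ \mathbf z_1,\dots,\mathbf z_m$$

of b variables each.

Let F be the field with 2^ℓ elements, and fix distinct points ξ₁,…,ξ_m ∈ F. Identify the strings β ∈ {0,1}^b bijectively with the polynomials f_β over F of degree less than d. Introduce auxiliary F-valued variables y_{ij} for 1 ≤ i, j ≤ m.

We first construct a graph with vertex weights ω. The vertices other than s and t form disjoint *groups*. Each group has a *scope*, which is a set of variables. Each vertex of the group is an assignment to that scope.

| Group | Side | Scope | Vertices | Weight of each vertex |
|---|---|---|---|---|
| A_j, 1 ≤ j ≤ m | left | **x**_j | all assignments | 1 |
| K_C, C a clause | left | variables of C | assignments satisfying C | 1 |
| R_j, 1 ≤ j ≤ m | right | **x**_j, **z**_j, y_{1j},…,y_{mj} | all assignments | H₁ |
| B_i, 1 ≤ i ≤ m | left | **z**_i, y_{i1},…,y_{im} | (β, f_β(ξ₁),…,f_β(ξ_m)) for β ∈ {0,1}^b | H₂ |

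Here H₁ is one more than the total weight of all A- and K-groups. Similarly, H₂ is one more than the total weight of all A-, K- and R-groups.

Put A₀ = {s}. The edges are exactly the following.

- For 1 ≤ j ≤ m, every vertex of A_{j−1} is adjacent to every vertex of A_j.
- Every vertex of A_m is adjacent to every vertex of every B_i and every K_C.
- The vertex t is adjacent to every right vertex.
- A left vertex and a right vertex are adjacent if they disagree on a variable common to their scopes.

Write ω_Γ for the weight of one vertex of the group Γ, and set

$$k=\sum_\Gamma \omega_\Gamma(|\Gamma|-1).$$

Given a separator S, call a group vertex outside S a *survivor*. Let ρ(Γ) be the number of survivors in Γ. Then

$$\omega(S)\le k\iff \sum_\Gamma\omega_\Gamma(\rho(\Gamma)-1)\ge0.\tag{4}$$

### 4.2 Three types of separators

Every minimal s–t separator has exactly one of the following types.

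1. C_s does not meet A_m.
2. C_s meets A_m, and fewer than d of the groups R_j have a survivor.
3. C_s meets A_m, and at least d of the groups R_j have a survivor.

All right survivors lie in C_t, so C_s contains no right vertex. Hence, if C_s meets A_j, it also meets A₀,…,A_{j−1}. In types 2 and 3, every left vertex therefore has a neighbor in C_s. This gives the following fact.

**(★)** In types 2 and 3, C_s consists of s and the left survivors, and C_t consists of t and the right survivors. Every A_j has a survivor. Every left survivor agrees with every right survivor on their common variables.

**Lemma 6.** The number of minimal separators of types 1 and 2 is at most

$$N_0=2^{m+dm+1}\cdot 2^{\nu/2+2\nu/d}.$$

*Proof.* **Type 1.** Here C_s ⊆ A₀ ∪ … ∪ A_{m−1}. We claim that each set C_s ∩ A_j is empty, a singleton, or all of A_j.

Suppose it contains two vertices, so that 1 ≤ j < m. Every vertex of R_j disagrees with at least one of them. Every vertex of A_{j−1} ∪ A_{j+1} is adjacent to both. Thus every vertex of A_{j−1} ∪ A_{j+1} ∪ R_j has a neighbor in C_s, and so none of them lies in C_t.

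These three sets contain all neighbors of A_j. Hence A_j is disjoint from N(C_t) = S. Since C_s meets A_{j−1}, it follows that A_j ⊆ C_s. This proves the claim.

The separator is determined by C_s. So there are at most (2^b+2)^m ≤ 2^m·2^{ν/2} separators of type 1.

**Type 2.** By (★), the separator S = N(C_t) is determined by the right survivors. Since also S = N(C_s), a right vertex survives exactly when it agrees with every left survivor.

Consequently, if R_j has a survivor, its survivors are exactly the extensions of one partial assignment to its scope. That partial assignment consists of the values specified by the left survivors. The number of partial assignments to this scope is

$$3^{2b}(2^\ell+1)^m\le 2^{4b+(\ell+1)m}.$$

There are at most 2^m choices for the set of right groups with survivors, and this set has fewer than d members. So the number of separators of type 2 is at most

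$$2^m\cdot2^{d(4b+(\ell+1)m)}=2^{m+dm}\cdot2^{2\nu/d+\nu/2}.$$

Here we used 4db = 2ν/d and dℓm = ν/2. Adding the two bounds proves the lemma. ∎

**Lemma 7.** There is a minimal separator of type 3 and weight at most k if and only if φ is satisfiable.

*Proof.* Let S be such a separator. We examine the groups in decreasing order of weight.

*The groups B_i.* By (★), any two survivors of B_i agree on y_{ij} whenever R_j has a survivor. Their polynomials therefore agree at d or more points, and so are equal. Thus ρ(B_i) ≤ 1 for all i.

If some ρ(B_i) were 0, the B-groups would contribute at most −H₂ to the sum in (4). The other groups contribute less than H₂ in total, so (4) would fail. Hence ρ(B_i) = 1 for all i.

*The groups R_j.* Every variable in the scope of R_j now receives a value from a survivor of A_j or of some B_i. By (★), ρ(R_j) ≤ 1.

If some ρ(R_j) were 0, the R-groups would contribute at most −H₁ to (4). The B-groups contribute 0, and the remaining groups contribute less than H₁. Hence ρ(R_j) = 1 for all j.

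*The remaining groups.* The scopes of the right groups partition the variables. So the right survivors define one assignment α to all variables. Every left survivor agrees with α, which gives ρ(A_j) ≤ 1 and ρ(K_C) ≤ 1. By (4), equality holds for all these groups. The survivor of K_C shows that α satisfies C. Thus φ is satisfiable.

Conversely, let α satisfy φ. Extend it by setting y_{ij} = f_{α(**z**_i)}(ξ_j). Let S consist of all group vertices that disagree with α. Each group has exactly one survivor, so ω(S) = k.

The left survivors together with s form a connected set. So do the right survivors together with t. No edge joins these two sets, so they are C_s and C_t.

Every left vertex has a neighbor in C_s, and every right vertex is adjacent to t. Moreover, each vertex of S disagrees with α on some variable. Every variable occurs in both a left scope and a right scope, so this vertex is adjacent to a survivor on the opposite side. Thus each vertex of S has neighbors in both C_s and C_t. Hence S is minimal, and it has type 3. ∎

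### 4.3 Removing the weights

Replace each group vertex x by ω(x) pairwise nonadjacent copies, and join all copies of adjacent vertices. The terminals s and t keep one copy each.

If a minimal separator contains one copy of x, that copy has neighbors in both C_s and C_t. Every other copy has the same neighbors, so it also lies in the separator. Thus minimal separators are unions of whole classes of copies. Such a union separates s from t exactly when the corresponding original set does.

Consequently, the minimal separators of size at most k in the new graph correspond bijectively to the minimal separators of weight at most k in the original graph.

We have H₁ = O*(2^b) and |R_j| = 2^{2b+mℓ}, so H₂ = O*(2^{3b+mℓ}). The new graph therefore has

$$n=O^*(2^{4b+m\ell})=O^*\big(2^{2\nu/d^2+\nu/(2d)}\big)\le O^*(2^{\nu/d})$$

vertices, where the last step uses d ≥ 4. It can be constructed in time O*(n²).

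### 4.4 Deciding satisfiability

Suppose an algorithm lists the separators in time at most c·n^c·(N+1)^{2−ε}. We may assume that c ≥ 1 and 0 < ε ≤ 1. Choose an integer d ≥ 4(c+6)/ε.

Run the algorithm on the graph above for c·n^c·(N₀+1)^{2−ε} steps. Answer "satisfiable" if it has not halted or has output a separator of type 3. Otherwise answer "unsatisfiable".

If φ is unsatisfiable, Lemmas 6 and 7 give N ≤ N₀. The algorithm then halts in time and outputs no separator of type 3. If φ is satisfiable and the algorithm halts, its output includes a separator of type 3, by Lemma 7. The answer is therefore correct.

Checking the type of an output takes time O*(n²). So the total time is

$$O^*\big(n^{c+2}N_0^{2-\varepsilon}\big)\le O^*\big(2^{(1-\varepsilon/2+(c+6)/d)\nu}\big)\le O^*\big(2^{(1-\varepsilon/4)\nu}\big).$$

The exponent does not depend on r, which contradicts SETH.

If the listing algorithm is randomized, and is correct within its time bound with probability at least 2/3, then the answer is correct with probability at least 2/3. This contradicts randomized SETH and completes the proof of Theorem 4. ∎

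### 4.5 Near-minimum directed cuts

Balcioglu and Wood [19] studied listing the minimal s–t cuts whose weight is within a factor 1+η of the minimum. They proved polynomial work per cut when η is sufficiently small or the graph has special structure. Under SETH, this cannot be extended to general digraphs with fixed η.

**Corollary 8.** Assume SETH, and fix ε > 0 and a rational η ∈ (0,1]. In digraphs with positive integer arc weights, the N minimal s–t arc cuts of weight at most 1+η times the minimum cannot be listed in time (N+1)^{2−ε} times a polynomial in the input length.

*Proof.* Take the weighted graph of Section 4.1, and let λ be its minimum separator weight. Since A₁ is a separator, λ ≤ 2^b. Also k ≥ m(2^b−1) > 2λ. Therefore

$$M=\left\lceil\frac{k-(1+\eta)\lambda}{\eta}\right\rceil$$

is positive, and

$$M+k\le(1+\eta)(M+\lambda)<M+k+1 .$$

Replace each group vertex x by an arc x⁻ → x⁺ of weight ω(x). Replace each edge xy by arcs x⁺ → y⁻ and y⁺ → x⁻ of weight M+k+1, where s^± = s and t^± = t. Finally, add an arc s → t of weight M.

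The minimum cut has weight M+λ. The minimal cuts within a factor 1+η of it are exactly those consisting of the arc s → t and the arcs of a minimal separator of weight at most k. The input length is O*(2^{2ν/d}). The argument of Section 4.4 now applies, with a larger constant c. ∎

## 5. What remains open

I do not know whether Theorem 1 can be made deterministic without advice or a hardness assumption, or whether polynomial space suffices. Corollary 8 does not cover edge cuts in undirected graphs.
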